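\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Tarasov--Varchenko Identities]
{An Elementary Proof of the Tarasov--Varchenko\\
Identities for Hypergeometric Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tarasov and Varchenko introduced $l_2$-dimensional hypergeometric integrals
$I_{a,b}(z;m_1,m_2,l_1,l_2)$ and proved that they do not change when
$(m_1,m_2)$ and $(l_1,l_2)$ are exchanged. Their proof relies on the
hypergeometric solutions of the {\sl KZ\/} and dynamical equations and on
Selberg's formula. We give a proof that assumes neither. The differential
equation for the integrals follows from partial fractions, and the duality
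itself, taken at $z=0$, evaluates the Selberg type integral in the
normalization.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\kappa>0$, nonnegative integers $l_2,m_2$, and complex numbers $l_1,m_1$
with $m_1+m_2=l_1+l_2$. We abbreviate
\[
g=1/\kappa,\qquad l=l_2,\qquad m=m_2,\qquad d=m_1-l_2=l_1-m_2 .
\]
Then $m_1=l+d$ and $l_1=m+d$, so exchanging $(m_1,m_2)$ with $(l_1,l_2)$ means
exchanging $l$ with $m$ at fixed $d$. The integers $0,\dots,\min(l,m)$ are
called \emph{admissible}.

The \emph{master} function and the \emph{weight} functions of
$t=(t_1,\dots,t_l)$ and $z$ are
\begin{gather*}
\Phi=\prod_{u=1}^l e^{-t_u}(-t_u)^{-m_1}(z-t_u)^{-m}\prod_{u<v}(t_u-t_v)^2,\\
w_a=\Sym\Bigl[\,\prod_{u\le a}\frac1{z-t_u}\,\prod_{v>a}\frac1{-t_v}\,\Bigr],
\qquad a=0,\dots,l,
\end{gather*}
where $\Sym$ is the sum over the $l!$ permutations of $t_1,\dots,t_l$.

Let $\delta_k$ be a product of $k$ disjoint loops, one for each of the
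variables $s_1,\dots,s_k$. Each loop arrives from $+\infty$ along a horizontal
line above the real axis, turns counterclockwise about $0$, and leaves along a
horizontal line below the axis. The loop of $s_v$ encloses that of $s_u$ when
$u<v$. The arguments of $-s_u$ and of $s_u-s_v$, $u<v$, are continuous on
$\delta_k$ and vanish at the point where all $s_u$ are negative.

For $\Im z>0$, the contour $\gamma_{l,b}(z)$ is given by
\[
(t_1-z,\dots,t_b-z)\in\delta_b,\qquad (t_{b+1},\dots,t_l)\in\delta_{l-b},
\]
with the loops of $\delta_b$ and $\delta_{l-b}$ within distance $\frac13\Im z$
of $[0,\infty)$. The remaining arguments are fixed by
\[
\arg(-t_u)\in(-\pi,0),\quad \arg(z-t_v)\in(0,\pi),\quad
\arg(t_u-t_v)\in(0,\pi),\qquad u\le b<v .
\]
Put
\[
K^{l,m}_{a,b}(z)=\int_{\gamma_{l,b}(z)}\Phi^g\,w_a\,dt_1\dots dt_l ,
\]
and continue this function analytically from the upper half-plane. Empty
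products and zero-dimensional integrals equal $1$. With the notation
\[
G_k(x)=\prod_{j=0}^{k-1}\Gamma\bigl(1+(x-j)g\bigr),\qquad
S_k=\prod_{j=1}^k 2i\,\Gamma(-g)\sin(\pi jg),
\]
the normalizing constant and the integral of \cite{TV} are
\begin{equation}\label{C}
C^{l,m}_b=\frac{\kappa^{(l_1+1)lg}\,e^{-\pi iblg}\,G_l(m_1)}
{S_b\,S_{l-b}\,G_l(l)},\qquad
I_{a,b}(z;m_1,m_2,l_1,l_2)=C^{l,m}_b\,K^{l,m}_{a,b}(z).
\end{equation}
The constant is finite for all $\kappa$ outside a discrete subset of
$(0,\infty)$.

\begin{theorem}[\cite{TV}]\label{main}
Let $a,b$ be admissible. The identity
\[
I_{a,b}(z;m_1,m_2,l_1,l_2)=I_{a,b}(z;l_1,l_2,m_1,m_2)
\]
holds for every $\kappa>0$ at which $C_b^{l,m}$ and $C_b^{m,l}$ are finite.
\end{theorem}

Tarasov and Varchenko prove the theorem by showing that the two sides solve one
differential equation and agree at infinity; see also the survey \cite{T}. We
keep this outline. In particular, Lemmas~\ref{lem:lim} and~\ref{lem:dual} below
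are their argument at infinity, with the estimates supplied. The simplification
consists in removing both of the outside results on which their proof rests.

The first is the theorem of \cite{FMTV} on hypergeometric solutions of the
{\sl KZ\/} and dynamical equations, from which the differential equation is
deduced in Sections~3 and~4 of \cite{TV}. It is remarked in \cite{TV}, without
details, that integration by parts would also give the equation. We do this in
a few lines, by differentiating each term of the weight function along a vector
field that annihilates it. No representation theory is involved. Integration by
parts followed by symmetrization is Aomoto's method \cite{Ao}, and related
tridiagonal systems, in another basis, appear in \cite{FR} and \cite{FK}.

The second is the loop version of Selberg's formula \cite{S}, which is precisely
the case $m_2=0$ of Theorem~\ref{main}. We show that it need not be assumed. The
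duality is first proved with its constants left as unevaluated integrals, and
the case $m_2=1$, $z\to0$ then gives a recursion in the dimension that evaluates
them. The recursion is a limiting form of the one Anderson \cite{An} obtained
from a different integral. Determining constants from the connection problem of
a second order equation is an idea familiar in conformal field theory, see
\cite{Te}.

Thus, besides elementary analysis, we use only Euler's integral, the reflection
formula and Hankel's formula for the gamma function.

Section~2 contains the proof of Theorem~\ref{main}, except for the evaluation of
the Selberg type integral, which occupies Section~3. A reader who takes that
classical formula for granted, as is done in \cite{TV}, needs only Section~2.

\section{Proof of Theorem \ref{main}}

It suffices to work in the half-plane $\Im z>0$.

\begin{lemma}\label{lem:eq}
For fixed $b$, the functions $K_a=K^{l,m}_{a,b}$, $a=0,\dots,l$, satisfy
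\begin{equation}\label{ode}
z\,(\kappa K_a'+aK_a)=(l-a)(m-a)\,(K_{a+1}-K_a)+a(a+d)\,(K_{a-1}-K_a).
\end{equation}
The undefined terms $K_{-1}$ and $K_{l+1}$ have zero coefficients.
\end{lemma}

\begin{proof}
Let $p_u=-1/t_u$, $q_u=1/(z-t_u)$ and $f=q_1\cdots q_a\,p_{a+1}\cdots p_l$, so
that $w_a=\Sym f$. The vector field
$D=\partial_z+\partial_{t_1}+\dots+\partial_{t_a}$ annihilates $f$. Hence
$\kappa D(\Phi^gf)=\Phi^gf\,D\log\Phi$, where
\[
D\log\Phi=-a+m_1\sum_{u\le a}p_u-m\sum_{v>a}q_v+\sum_{u\le a<v}\frac2{t_u-t_v}.
\]
Since $d\log\Phi$ is symmetric in $t$, the same holds for every term of
$\Sym f$, with the variables permuted in $D$. The contour can be kept fixed
under small changes of $z$, and derivatives in $t$ integrate to zero because the
integrand decays exponentially. Therefore
\[
\kappa K_a'=\int_{\gamma_{l,b}(z)}\Phi^g\,\Sym(f\,D\log\Phi)\,dt .
\]
Partial fractions give
\[
zp_uq_u=p_u-q_u,\qquad
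z\,\frac{q_up_v-q_vp_u}{t_u-t_v}=-z^2p_uq_up_vq_v=-(p_u-q_u)(p_v-q_v).
\]
So for $u\le a$ and $v>a$,
\begin{gather*}
z\Sym(fp_u)=w_{a-1}-w_a,\qquad z\Sym(fq_v)=w_a-w_{a+1},\\
z\Sym\frac{2f}{t_u-t_v}=-(w_{a-1}-w_a)-(w_{a+1}-w_a).
\end{gather*}
For the last formula, add to $f/(t_u-t_v)$ its image under
$t_u\leftrightarrow t_v$. Summing over $u$ and $v$, we find that
$K_{a-1}-K_a$ enters $z(\kappa K_a'+aK_a)$ with coefficient
$am_1-a(l-a)=a(a+d)$, and $K_{a+1}-K_a$ with coefficient $m(l-a)-a(l-a)$.
\end{proof}

Define the Selberg type integral
\[
J_k(x)=\int_{\delta_k}\Psi_k(s;x)\prod_{u=1}^k\frac{ds_u}{-s_u},\qquad
\Psi_k(s;x)=\prod_{u=1}^k e^{-gs_u}(-s_u)^{-xg}\prod_{u<v}(s_u-s_v)^{2g},
\]
and, taking $\arg z\in(0,\pi)$, put
\begin{gather*}
\rho_b=(l-b)(m-b)+b(b+d),\qquad E_b(z)=e^{-bgz}z^{-g\rho_b},\\
N^{l,m}_b=e^{\pi ibm_1g}\;b!\,J_b(m)\;(l-b)!\,J_{l-b}(m_1).
\end{gather*}

\begin{lemma}\label{lem:lim}
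As $z\to\infty$ along either of the rays $\arg z=\pi/4$ and $\arg z=3\pi/4$, the
ratio $K^{l,m}_{a,b}(z)/E_b(z)$ tends to $N_b^{l,m}$ if $a=b$, and to $0$
otherwise.
\end{lemma}

\begin{proof}
Let $\Im z\ge4$, and fix the loops within distance $1$ of $[0,\infty)$.
Substitute $t_u=z+s_u$ for $u\le b$ and $t_v=s_v$ for $v>b$. Since
$\rho_b=bm_1+(l-b)m-2b(l-b)$, we get
\begin{multline*}
\Phi^g/E_b=e^{\pi ibm_1g}\,\Psi_b(s_1,\dots,s_b;m)\,
\Psi_{l-b}(s_{b+1},\dots,s_l;m_1)\\
\times\prod_{u\le b}\Bigl(1+\frac{s_u}z\Bigr)^{-m_1g}
\prod_{v>b}\Bigl(1-\frac{s_v}z\Bigr)^{-mg}
\prod_{u\le b<v}\Bigl(1+\frac{s_u-s_v}z\Bigr)^{2g},
\end{multline*}
with principal branches in the second line. Each base there has the form
$1+\sigma/z$ with $|\Im\sigma|\le2$, so its modulus lies between $1/3$ and
$1+|\sigma|$. Thus the second line tends to $1$ and is bounded by a polynomial
in $|s_1|,\dots,|s_l|$ independent of $z$.

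For $u\le b$ and $v>b$, the factors $q_u=-1/s_u$ and $p_v=-1/s_v$ are bounded,
while $|p_u|,|q_v|\le3/|z|$. So all terms of $w_a$ tend uniformly to zero except
$q_1\cdots q_b\,p_{b+1}\cdots p_l$. This term occurs only for $a=b$, and then
$b!\,(l-b)!$ times. Dominated convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that $N_b^{l,m}$ and $N_b^{m,l}$ are nonzero for all admissible $b$.
Then, for all admissible $a,b$,
\begin{equation}\label{dual}
K^{l,m}_{a,b}(z)\big/N^{l,m}_b=K^{m,l}_{a,b}(z)\big/N^{m,l}_b .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ and $Y^*$ be the square matrices formed by the two sides, and let $E$ be
the diagonal matrix with entries $E_b$. The coefficient of $K_{a+1}$ in
\eqref{ode} vanishes at $a=\min(l,m)$, so the equations with admissible $a$ form
a closed system. This system and the matrix $E$ are symmetric in $l$ and $m$.
Hence $Y$ and $Y^*$ solve the same system, and $YE^{-1}$ and $Y^*E^{-1}$ tend to
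the identity along both rays of Lemma~\ref{lem:lim}.

It follows that $Y^*$ is a fundamental matrix, that $Y=Y^*X$ with $X$ constant,
and that $EXE^{-1}=(X_{ab}E_a/E_b)$ tends to the identity along both rays. Thus
$X_{aa}=1$. For $a\ne b$ the ratio $E_a/E_b$ grows exponentially along one of
the rays, which forces $X_{ab}=0$.
\end{proof}

\begin{lemma}\label{lem:sel}
For every $k\ge0$, $x\in\mathbb C$ and $g>0$,
\begin{equation}\label{sel}
k!\,J_k(x)=\kappa^{k(k-1-x)g}\,S_k\,G_k(k)\big/G_k(x).
\end{equation}
\end{lemma}

\noindent
We deduce Lemma~\ref{lem:sel} from Lemma~\ref{lem:dual} in Section~3.

\begin{proof}[Proof of Theorem~\ref{main}]
By continuity in $\kappa$ we may assume that, for $j=1,\dots,\max(l,m)$, the
number $jg$ is not an integer and $(d+j)g$ is not a negative integer. Then
\eqref{sel} shows that Lemma~\ref{lem:dual} applies, and it remains to see that
$C_b^{l,m}N_b^{l,m}$ is symmetric in $l$ and $m$. We have
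\begin{gather*}
G_l(l)=G_b(l)\,G_{l-b}(l-b),\qquad G_l(m_1)=G_{l-b}(m_1)\,G_b(b+d),\\
(l_1+1)\,l+b(b-1-m)+(l-b)(l-b-1-m_1)=\rho_b .
\end{gather*}
Therefore \eqref{C} and \eqref{sel} give
\[
C_b^{l,m}N_b^{l,m}=\kappa^{g\rho_b}\,e^{\pi ibdg}\,
\frac{G_b(b)\,G_b(b+d)}{G_b(l)\,G_b(m)},
\]
which is symmetric.
\end{proof}

\section{The Selberg type integral}

\subsection{Shrinking the loops}
For $\alpha>0$ and $0<g<1$ let
\begin{gather*}
\omega_k(\alpha)=\prod_{u=1}^ke^{-gs_u}s_u^{\alpha-1}
\prod_{u<v}|s_u-s_v|^{2g}\,ds,\qquad
R_k(\alpha)=\int_{0<s_1<\dots<s_k}\omega_k(\alpha)>0,\\
P_k(\alpha)=\prod_{j=0}^{k-1}
\frac{-2i\,\sin\bigl(\pi(\alpha+jg)\bigr)\sin\bigl(\pi(j+1)g\bigr)}
{\sin(\pi g)} .
\end{gather*}
The following count of phases is of a standard kind, cf.\ \cite{DF}.

\begin{lemma}\label{lem:loops}
Let $h(s_1,\dots,s_k)$ be symmetric, holomorphic and polynomially bounded when
all $s_u$ lie in an $\varepsilon$-neighbourhood of $[0,\infty)$ containing the
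loops. Then
\[
\int_{\delta_k}h\,\Psi_k(s;-\alpha/g)\prod_{u=1}^k\frac{ds_u}{-s_u}
=P_k(\alpha)\int_{0<s_1<\dots<s_k}h\,\omega_k(\alpha).
\]
In particular, $J_k(-\alpha/g)=P_k(\alpha)R_k(\alpha)$.
\end{lemma}

\begin{proof}
All singularities are integrable, so we may shrink the loops onto the two banks
of $[0,\infty)$, keeping them nested. When $s_v$ is on the lower, outgoing bank,
$\arg(-s_v)=\pi$, and for $u<v$ the argument of $s_u-s_v$ is $\pi$ if $s_u<s_v$
and $0$ otherwise. On the upper, incoming bank these arguments change sign. Let
$r_v$ be the number of $u<v$ with $s_u<s_v$. The sum over the choices of banks
gives the factor $\prod_v\bigl(-2i\sin(\pi(\alpha+2r_vg))\bigr)$.

The orderings of $s_1,\dots,s_k$ correspond bijectively to the sequences with
$0\le r_v\le v-1$, and by symmetry they all give the same integral of
$h\,\omega_k(\alpha)$. Finally,
\[
\sum_{r=0}^j\sin\bigl(\pi(\alpha+2rg)\bigr)=
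\frac{\sin\bigl(\pi(\alpha+jg)\bigr)\sin\bigl(\pi(j+1)g\bigr)}{\sin(\pi g)}.
\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:sel}}
The case $k=0$ is trivial. The formulas of Euler and Hankel read
\begin{equation}\label{hankel}
R_1(\alpha)=g^{-\alpha}\,\Gamma(\alpha),\qquad
J_1(x)=-2\pi i\,g^{xg}\big/\,\Gamma(1+xg).
\end{equation}
Let $l\ge1$, $0<g<1/l$ and $\alpha>1$, and assume for the moment that
$\alpha+jg\notin\mathbb Z$ for $j=1,\dots,l$. Take $m=1$ and choose $d$ so that
$-m_1g=\alpha+g$; then $-l_1g=\alpha+lg$. The hypothesis of
Lemma~\ref{lem:dual} holds by Lemma~\ref{lem:loops} and \eqref{hankel}. We
compute the absolute values of the two sides of \eqref{dual} for $a=0$, $b=1$,
as $z\to0$ along the positive imaginary axis.

The right side is the integral of $e^{-gt}(-t)^{\alpha+lg-1}(z-t)^{-lg}$ over a
loop about $z$, divided by $e^{\pi il_1g}J_1(l)$. Shrinking the loop onto
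$z+[0,\infty)$ produces the factor $P_1(1-lg)=-2i\sin(\pi lg)$, so
\begin{equation}\label{right}
\bigl|K^{1,l}_{0,1}(z)/N^{1,l}_1\bigr|\longrightarrow
\frac{2\sin(\pi lg)}{|J_1(l)|}\,R_1(\alpha).
\end{equation}

On the left side $w_0=l!\,p_1\cdots p_l$. Apply Lemma~\ref{lem:loops} to the
variables $s_v=t_v$, $v\ge2$, and then to $s_1=t_1-z$. The factor
$P_{l-1}(\alpha+g)$ cancels against the same factor in $N_1^{l,1}$, and we get
\[
\bigl|K^{l,1}_{0,1}(z)/N^{l,1}_1\bigr|=
\frac{2l\sin(\pi g)}{|J_1(1)|\,R_{l-1}(\alpha+g)}\,|T(z)|.
\]
Here $T(z)$ is the integral over $s_1>0$, $0<s_2<\dots<s_l$ of
\[
e^{-g\sum_us_u}\,(-z-s_1)^{\alpha+g-1}s_1^{-g}
\prod_{v\ge2}s_v^{\alpha+g-1}(z-s_v)^{-g}(z+s_1-s_v)^{2g}
\prod_{2\le u<v}(s_v-s_u)^{2g}.
\]
Since $|z-s_v|\ge s_v$, for $|z|\le1$ this function is dominated by
$s_1^{-g}e^{-g\sum_us_u}$ times a fixed polynomial. Up to a constant of modulus
one, its limit is $e^{2\pi irg}$ times the density of $\omega_l(\alpha)$, where
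$r$ is the number of $v$ with $s_v>s_1$. Each value $r=0,\dots,l-1$ corresponds
to one ordering of $s_1,\dots,s_l$, and
$\bigl|\sum_re^{2\pi irg}\bigr|=\sin(\pi lg)/\sin(\pi g)$. Therefore
\begin{equation}\label{left}
\bigl|K^{l,1}_{0,1}(z)/N^{l,1}_1\bigr|\longrightarrow
\frac{2l\sin(\pi lg)}{|J_1(1)|}\,\frac{R_l(\alpha)}{R_{l-1}(\alpha+g)}.
\end{equation}

Equating the limits \eqref{right} and \eqref{left} and using \eqref{hankel}, we
obtain
\[
R_l(\alpha)=g^{-\alpha-(l-1)g}\,
\frac{\Gamma(\alpha)\,\Gamma(lg)}{\Gamma(g)}\,R_{l-1}(\alpha+g).
\]
By continuity this holds for all $\alpha>1$. Iterating, we find for $0<g<1/k$
and $\alpha>1$ that
\[
R_k(\alpha)=g^{-k\alpha-k(k-1)g}\prod_{j=0}^{k-1}
\frac{\Gamma(\alpha+jg)\,\Gamma\bigl((j+1)g\bigr)}{\Gamma(g)} .
\]
Multiply by $k!\,P_k(\alpha)$ and put $\alpha=-xg$. The reflection formula,
applied to $\Gamma(\alpha+jg)$ and to $\Gamma(g)$, together with
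$\Gamma(1-g)=-g\,\Gamma(-g)$, turns the result into \eqref{sel}. This proves
\eqref{sel} on the open subset $0<g<1/k$, $xg<-1$ of the real $(x,g)$-plane.

Both sides of \eqref{sel} are holomorphic for $x\in\mathbb C$ and $\Re g>0$.
Indeed, the integral converges locally uniformly there, and the sines in $S_k$
cancel the poles of $\Gamma(-g)$. Hence \eqref{sel} holds on this whole domain.
\qed

\end{document}
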